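\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Uniqueness in the energy class]{Uniqueness and non-uniqueness in the energy class for the critical Hardy-Sobolev parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider distributional solutions of the energy-critical heat equation with weight $|x|^{-\gamma}$, $0\le\gamma<2$, which are bounded in the energy space but are not assumed to be continuous in time. We prove that the Cauchy problem has the uniqueness property in this class if and only if the dimension is at least six. No condition on sign, symmetry or size is imposed. In dimensions three, four and five, a ground state can grow out of a single point of a regular solution, and we find the sharp bound on energy jumps that restores uniqueness. For $\gamma=0$, in dimensions three and four, we construct a positive solution which is bounded in the energy space and has zero initial datum.
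\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and setting}
This paper concerns the critical Hardy-Sobolev parabolic equation
\begin{equation}\label{eq}
\begin{cases}
\partial_tu-\Delta u=f(u):=|x|^{-\gamma}|u|^{p-1}u,&(t,x)\in(0,T)\times\R^d,\\
u(0)=u_0\in\dot H^1(\R^d),
\end{cases}
\end{equation}
where $u$ is complex-valued, $d\ge3$, $0\le\gamma<2$, and
\[
\nu:=\frac{d-2}2,\qquad p:=1+\frac{2-\gamma}{\nu},\qquad q:=\frac{2d}{d-2}.
\]
For $\gamma=0$ it is the energy-critical Fujita equation. We write $\|\phi\|_r$ for the $L^r$ norm, $\|\phi\|:=\|\nabla\phi\|_2$, and $\langle\phi,\psi\rangle:=\re\int\phi\bar\psi$. The energy and the Nehari functional are
\[
E(\phi):=\int e(\phi),\quad e(\phi):=\frac{|\nabla\phi|^2}2-\frac{|\phi|^{p+1}}{(p+1)|x|^\gamma},\qquad
J(\phi):=\|\phi\|^2-\langle f(\phi),\phi\rangle .
\]
They are invariant under
\[
\phi\mapsto\phi_\sigma:=e^{i\vartheta}\la^{-\nu}\phi\Big(\frac{\cdot-\xi}{\la}\Big),\qquad\sigma=(\la,\xi,\vartheta),
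\]
where $\xi=0$ is understood if $\gamma>0$. We write $\phi_\la$ when $\xi=0$ and $\vartheta=0$. The ground state and its energy are
\[
W(x):=\big((d-\gamma)(d-2)\big)^{\frac{\nu}{2-\gamma}}(1+|x|^{2-\gamma})^{-\frac{2\nu}{2-\gamma}},\qquad l:=E(W).
\]

Chikami, Ikeda and Taniguchi \cite{CIT} showed that \eqref{eq} has a maximal mild solution $U(t)=S(t)u_0$ in $C([0,T_m);\dot H^1)$. They also showed that, when $E(u_0)\le l$, the sign of $J(u_0)$ decides between dissipation and blow-up in finite or infinite time. For $\gamma=0$, see \cite{Ish,GR}. These theorems describe solutions that are continuous in time. However, weak limits of solutions, limits of approximation schemes and continuations past the loss of a bubble are a priori only bounded in $\dot H^1$. One would like to know whether the theory applies to them.

We call $u\in L^\infty(0,T;\dot H^1)$ a \emph{weak solution} on $[0,T]$ if it satisfies the equation in the sense of distributions. Then $\partial_tu\in L^\infty(0,T;\dot H^{-1})$, so $u$ has a weakly continuous representative. We always use this representative, which satisfies Duhamel's formula. A weak solution is \emph{regular} on an interval if it is continuous there in the norm of $\dot H^1$. Our question is whether a weak solution is determined by $u(0)$.

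In scale-subcritical Lebesgue spaces, unconditional uniqueness is known for solutions that are merely bounded in time. In scale-critical spaces, the available theorems assume continuity; see \cite{BC,Tay} and compare Theorems 1.2 and 1.3 in \cite{CITT}. The classical counterexamples do not settle the question either. Singular stationary solutions \cite{NS,Ter} are not in the energy space, and the self-similar solutions with zero datum of \cite{HW} require an energy-subcritical power.

\subsection{Statement of the results}
The answer depends on the dimension and not on $\gamma$.

\begin{thm}\label{thm:main}
Let $d\ge3$, $0\le\gamma<2$, $u_0\in\dot H^1$ and $U(t)=S(t)u_0$.
\begin{itemize}
\item[(i)] Let $d\ge6$. For every $T>0$ there is at most one weak solution of \eqref{eq} on $[0,T]$, and it equals $U$ on $[0,T]\cap[0,T_m)$.
\item[(ii)] Let $d\le5$ and $0<T<T_m$. Assume that $U(T,x_0)\ne0$, where $x_0=0$ if $\gamma>0$. Then there is $\tau>0$ with the following property. For every $t_0\in(T-\tau,T)$ there is a weak solution $u$ on $[0,t_0+\tau]$ which equals $U$ on $[0,t_0]$, is regular on $(t_0,t_0+\tau]$, and satisfies there
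\begin{equation}\label{birth}
\begin{gathered}
\|u(t)-U(t)-W_{\sigma(t)}\|\le C(t-t_0)^{\nu/4},\\
c(t-t_0)^{3/\nu}\le\la(t),\qquad \la(t)+|\xi(t)-x_0|\le C(t-t_0)^{1/2}.
\end{gathered}
\end{equation}
In particular, \eqref{eq} has a continuum of weak solutions on $[0,T]$.
\end{itemize}
\end{thm}

The assumption in (ii) holds for every nonzero $u_0\ge0$. If $\gamma=0$, it holds for every $u_0\neq0$ when $T$ is small. Even the zero datum need not determine the solution.

\begin{thm}\label{thm:zero}
Let $\gamma=0$ and $d\in\{3,4\}$. There is a weak solution $u\in L^\infty(0,\infty;\dot H^1)$ such that $u(0)=0$ and $u(t)>0$ for every $t>0$. Consequently, every $u_0\in\dot H^1$ has a continuum of weak solutions on some time interval.
\end{thm}

The next statement selects a unique solution in all dimensions.

\begin{thm}\label{thm:jump}
Let $d\ge3$ and $0\le\gamma<2$. There is at most one weak solution of \eqref{eq} on $[0,T]$ such that
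\begin{equation}\label{jump}
\limsup_{t\searrow s}E(u(t))<E(u(s))+l\qquad\text{for all }s\in[0,T),
\end{equation}
and it equals $U$ on $[0,T]\cap[0,T_m)$. For $d\le5$, uniqueness fails if $<$ is replaced by $\le$.
\end{thm}

By Theorem \ref{thm:main} (i), the dissipation theorem below the ground state holds for all weak solutions when $d\ge6$. In lower dimensions it fails for them, even for arbitrarily small smooth data.

\begin{cor}\label{cor}
Let $3\le d\le5$, $0\le\gamma<2$, and let $u_0\in\dot H^1$ be nonnegative and nonzero. Then the solution in Theorem \ref{thm:main} {\rm(ii)} can be chosen nonnegative and such that its mild continuation beyond $t_0+\tau$ blows up in finite time.
\end{cor}

\begin{rem}
For $\gamma=0$, $d\ge6$ and real data, Miura, Takahashi and Zhou \cite[Theorem 1.2]{MTZ} recently proved that $T_m<\infty$ implies $\|U(t)\|\to\infty$. Together with (i), this shows that every real-valued weak solution is then classical on $(0,T]$. The proofs below do not use their theorem.
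\end{rem}

\begin{rem}
After $t_0$, the solutions in (ii) are weak limits of mild solutions whose data converge weakly to $U(t_0)$. Thus, on families of solutions bounded in $L^\infty(0,T;\dot H^1)$, the flow is weakly sequentially continuous if and only if $d\ge6$.
\end{rem}

\begin{rem}
For $d\le5$, two cases are not decided here: the zero datum when $\gamma=0$ and $d=5$, and data with $U(\cdot,0)\equiv0$ when $\gamma>0$.
\end{rem}

\subsection{Outline of the proof and contributions}
The appearance of a bubble at a point is called reverse bubbling. For the harmonic map flow it was discovered in \cite{Top,BDH}; see also \cite{DPW}. Theorem \ref{thm:jump} is the analogue of the uniqueness criteria of \cite{Fre,Rup} for that flow.

\medskip\noindent{\bf Uniqueness.}
A weak solution is not assumed to satisfy an energy inequality, and $\partial_tu$ is not assumed to be in $L^2$. A Baire category argument reduces the problem to solutions that are regular for small $t>0$. We then show that, for $d\ge6$, a concentration scale cannot leave zero. The tool is the corrected second moment of the energy density from \cite{MTZ}, which was inspired by \cite{Wal}. The cut-off in the neck region and the use of $W$ as a barrier also appear in \cite{MTZ}. That paper excludes the disappearance of a bubble at the final time when $\gamma=0$. We exclude its appearance at the initial time, which is a different problem because the flow is irreversible.

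\medskip\noindent{\bf Non-uniqueness.}
A positive background pushes a bubble to larger scales, formally according to $\la\la'\approx\la^\nu U$ when $d\ge5$ (see \cite{FHV,WW}). This equation has solutions leaving $\la=0$ exactly when $\nu<2$. Instead of constructing a precise approximate solution, we prove a gradient inequality $G\le C\|\partial_t(u-U)\|_2^3$, where $G$ is the deficit of a relative energy. Since the exponent exceeds $2$, the flow leaves the level $G=0$ in finite time. Gradient inequalities are normally used to prove convergence \cite{Sim}; see \cite{JXZ} for versions near bubbles.

\medskip\noindent{\bf The zero datum.}
Two positive bubbles push each other to larger scales, by the interaction computed in \cite{BaC}. Hence a pair born in an arbitrarily weak background grows to a size that depends only on its separation. We then let it dissipate, and use what remains as the background for a pair twice as far apart. Infinitely many such steps fit into a finite time. An inverse cascade with a different mechanism gives non-uniqueness for the Navier-Stokes equations in \cite{CP}.

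\section{Preliminaries}

Throughout, $\Lambda\phi:=x\cdot\nabla\phi+\nu\phi$, and $B_r$ is the ball of radius $r$ about $0$. The function $\chi$ is a smooth radial cut-off with values in $[0,1]$, equal to $1$ on $B_1$ and to $0$ outside $B_2$.

\subsection{The Hardy-Sobolev inequality and the ground state}
Put $c_1:=\frac12-\frac1{p+1}$, so that $l=c_1\|W\|^2$. The sharp Hardy-Sobolev inequality \cite{Lie} reads
\begin{equation}\label{HS}
\int|x|^{-\gamma}|\phi|^{p+1}\le\|W\|^{1-p}\|\phi\|^{p+1}.
\end{equation}
The inequalities of H\"older, Hardy and Sobolev give
\begin{equation}\label{form}
\int|x|^{-\gamma}|\phi|^{p-1}|w|^2\le C\|\phi\|_q^{p-1}\|w\|^2,\qquad
\int|x|^{-\gamma}|w|^2\le C\|w\|^\gamma\|w\|_2^{2-\gamma}.
\end{equation}
The map $f:\dot H^1\to\dot H^{-1}$ is $C^1$ and weakly sequentially continuous. Therefore, a bounded sequence of weak solutions has a subsequence that converges weakly in $\dot H^1$, uniformly in $t$, to a weak solution.

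Let $L:=\Delta+f'(W)$, where $f'(W)\psi=|x|^{-\gamma}W^{p-1}(p\re\psi+i\im\psi)$. Since $W$ is an extremal of \eqref{HS}, $-L$ is nonnegative on the orthogonal complement of $\phi_0:=W$ in $\dot H^1$. Its kernel in $\dot H^1$ is spanned over $\R$ by $iW$, $\Lambda W$ and, if $\gamma=0$, the functions $\partial_jW$ \cite{Rey,Rob}. Call these functions $\phi_1,\dots,\phi_k$. Then $\phi_0,\dots,\phi_k$ are mutually orthogonal in $\dot H^1$.

Fix $Z_0,\dots,Z_k\in C_c^\infty$ with $\langle\phi_i,Z_j\rangle=\delta_{ij}$, such that $Z_j$ is very close in $\dot H^{-1}$ to $-\Delta\phi_j/\|\phi_j\|^2$. We take $Z_j$ real or imaginary according as $\phi_j$ is. We call $\psi\in\dot H^1$ \emph{admissible} if $\langle\psi,Z_j\rangle=0$ for $j\ge1$, and put
\[
a=a(\psi):=\langle\psi,Z_0\rangle,\qquad\|\psi\|_*^2:=\int|x|^{-\gamma}W^{p-1}|\psi|^2 .
\]
The norm $\|\cdot\|_*$ is compact with respect to $\|\cdot\|$.

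\begin{lem}\label{lem:lin}
Let $\psi$ be admissible.
\begin{itemize}
\item[(i)] $-\langle L\psi,\psi\rangle\ge c\|\psi\|^2-Ca^2$.
\item[(ii)] For every $\theta>0$ there is $R=R(\theta)$ with $\|\psi\|_*\le\theta\|\psi\|+R\|L\psi\|_{H^{-1}(B_R)}$.
\item[(iii)] If $\|\psi\|$ is small and $E(W+\psi)<l$, then $aJ(W+\psi)<0$.
\end{itemize}
\end{lem}

\begin{proof}
For $Z_j=-\Delta\phi_j/\|\phi_j\|^2$, (i) follows from the facts above and compactness. It persists, with uniform constants, under a small perturbation of the $Z_j$ in $\dot H^{-1}$.

If (ii) fails, there is a bounded admissible sequence with $\|\psi_n\|_*=1$ and $L\psi_n\to0$ in distributions. A weak limit is a nonzero admissible element of $\ker L$, which is impossible.

In (iii), Taylor's formula and (i) give $0<\|\psi\|\le C|a|$. Moreover,
$J(W+\psi)=(1-p)\langle\nabla W,\nabla\psi\rangle+o(\|\psi\|)$. By the choice of $Z_0$, $\langle\nabla W,\nabla\psi\rangle$ differs from $\|W\|^2a$ by a small multiple of $\|\psi\|$.
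\end{proof}

\subsection{Local well-posedness}
We use the following consequences of the contraction argument in the Kato norm $\sup_tt^{\frac d2(\frac1q-\frac1r)}\|u(t)\|_r$, with $r>q$ close to $q$. See \cite{BTW} and \cite[Section 2.3 and Appendix A]{CIT}.

\begin{prop}\label{prop:lwp}
The time $T_m$ is lower semicontinuous on $\dot H^1$, and $S(t)u_0$ depends continuously on $(t,u_0)$ for $t<T_m$. For positive times it is bounded and continuous, locally uniformly in $t$, and it is classical for $x\neq0$. The flow preserves the order of real data. If $\|u_0\|$ is small, then $T_m=\infty$, $\|S(t)u_0\|\le2\|u_0\|$ and $\|S(t)u_0\|_\infty\le Ct^{-\nu/2}$. Finally, there is $\ep_0>0$ such that, for each compact set $\mathcal C\subset L^q$, $T_m$ is bounded below on $\{u_0\in\dot H^1;\ \operatorname{dist}_{L^q}(u_0,\mathcal C)\le\ep_0\}$.
\end{prop}

A mild solution $u$ also satisfies
\begin{equation}\label{ut}
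\partial_tu\in L^\infty_{\rm loc}((0,T_m);L^2\cap L^\infty)\cap L^2_{\rm loc}((0,T_m);H^1).
\end{equation}
Indeed, its difference quotients $z$ in time are bounded in $\dot H^{-1}$, so that $\|z\|_2^2\le C\|z\|$. They satisfy $|\partial_tz-\Delta z|\le C|x|^{-\gamma}|z|$, and \eqref{form} gives $\frac d{dt}\|z\|_2^2\le-\|z\|^2+C\|z\|_2^2$. This yields the $L^2$ and $H^1$ bounds. The $L^\infty$ bound follows by linear smoothing, as $\gamma<2$. Consequently, for bounded Lipschitz $\phi$,
\begin{equation}\label{locen}
\frac d{dt}\int\phi\,e(u)=-\int\phi|\partial_tu|^2-\langle\partial_tu,\nabla\phi\cdot\nabla u\rangle .
\end{equation}

\begin{lem}\label{lem:osc}
Let $\ep_0$ be small. If a weak solution $u$ on $[t_1,t_2]$ stays within $L^q$-distance $\ep_0$ of a compact subset of $L^q$, then $T_m(u(t_1))>t_2-t_1$ and $u(t)=S(t-t_1)u(t_1)$. In particular, regular solutions are mild.
\end{lem}

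\begin{proof}
Let $U=S(\cdot-t_1)u(t_1)$ and $w=u-U$. On a compact interval where both are defined, $w$ is bounded in $\dot H^1\cap\dot H^{-1}\subset H^1$. Moreover, $|u|+|U|$ is at most a constant plus a function of $L^q$ norm at most $2\ep_0$. By \eqref{form}, $\frac d{dt}\|w\|_2^2\le C\|w\|_2^2$, so $w=0$. The last assertion of Proposition \ref{prop:lwp} shows that $U$ extends beyond $t_2$.
\end{proof}

\subsection{Jumps of the energy}
The next lemma applies the concentration compactness principle \cite{Lio} at either end of an interval of regularity.

\begin{lem}\label{lem:end}
Let $u$ be a weak solution on $[t_1,t_2]$ which is regular on $(t_1,t_2)$, and let $s\in\{t_1,t_2\}$. Then $D(t):=|\int_s^t\|\partial_tu\|_2^2|$ is finite. There is a finite sum $\mu$ of point masses, each of mass at least $l$, such that
\begin{equation}\label{transport}
\Big|\int\phi\,\big(e(u(t))-e(u(s))\big)-\int\phi\,d\mu\Big|\le\|\phi\|_\infty D(t)+C\|\nabla\phi\|_\infty\sqrt{|t-s|D(t)}
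\end{equation}
for $t\in(t_1,t_2)$, whenever $\phi\in C_c^\infty$ or $\phi=1$. If $\gamma>0$, then $\mu$ is supported in $\{0\}$. If $\mu=0$, then $u$ is norm-continuous at $s$.
\end{lem}

\begin{proof}
Since $E(u)$ is bounded, $D$ is finite. Thus $w(t):=u(t)-u(s)$ satisfies
\begin{equation}\label{L2}
\|w(t)\|_2^2\le|t-s|D(t).
\end{equation}
By \eqref{locen}, $\int\phi\,e(u(t))$ has a limit as $t\to s$ for every bounded Lipschitz $\phi$, and differs from it by at most the right-hand side of \eqref{transport}. We have to identify this limit.

Choose $s_n\to s$ with $|s_n-s|\|\partial_tu(s_n)\|_2^2\to0$, and put $w_n=w(s_n)$. Test the equation at time $s_n$ with $\phi w_n$. By \eqref{L2}, the weak continuity of $f$ and the Brezis-Lieb lemma \cite{BL},
\begin{equation}\label{nehari}
\int\phi\,\big(|\nabla w_n|^2-|x|^{-\gamma}|w_n|^{p+1}\big)\to0 .
\end{equation}
Along a subsequence, the two densities in \eqref{nehari} therefore converge vaguely to the same finite measure $\mu_1$. If $\gamma>0$, Rellich's theorem shows that $\mu_1$ is supported in $\{0\}$. Applying \eqref{HS} to $\phi w_n$, we find that every Borel set has $\mu_1$-measure either $0$ or at least $\|W\|^2$. Hence $\mu:=c_1\mu_1$ has the stated form, and the Brezis-Lieb lemma gives \eqref{transport} for $\phi\in C_c^\infty$. Now use the bound from the first paragraph with $\phi=1-\chi(\cdot/R)$, and let first $R\to\infty$ and then $t\to s$. This shows that no energy is lost at infinity, so \eqref{transport} holds for $\phi=1$.

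If $\mu=0$, then $E(w(t))\to0$ as $t\to s$. Together with \eqref{nehari} for $\phi=1$, this gives $\|w_n\|\to0$. Since $\|w(t)\|$ is continuous on $(t_1,t_2)$ and $E$ is coercive near $0$, we obtain $\|w(t)\|\to0$.
\end{proof}

We shall need the dissipation theorem of \cite{Ish,GR,CIT}. It follows quickly from Lemma \ref{lem:end}.

\begin{lem}\label{lem:diss}
If $E(w)<l$ and $J(w)>0$, then $u(t)=S(t)w$ is global, $\|u(t)\|\le\|W\|$, and $\|u(t)\|\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
By \eqref{HS} and continuity, $\|u(t)\|\le(1-c)\|W\|$ and $J(u(t))\ge c\|u(t)\|^2$. If $T_m<\infty$, the weak limit at $T_m$ has nonnegative energy. Then $\mu=0$ in Lemma \ref{lem:end}, contrary to Lemma \ref{lem:osc}. Now take $s_n\to\infty$ with $s_n\|\partial_tu(s_n)\|_2^2\to0$. Since $\|u(s_n)-w\|_2^2\le ls_n$ and $\partial_tu(s_n)\rightharpoonup0$ in $\dot H^{-1}$, we have $J(u(s_n))=-\langle\partial_tu(s_n),u(s_n)\rangle\to0$. The small-data theory completes the proof.
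\end{proof}

\subsection{Reduction to regular solutions}

\begin{prop}\label{prop:baire}
Let $u$ be a weak solution on $[0,T]$. Assume that, whenever $u$ is regular on an interval $(t_1,t_2)$, it is norm-continuous from the right at $t_1$. Then $u(t)=S(t-s)u(s)$ for all $s\le t\le T$ with $t-s<T_m(u(s))$. Two such solutions with the same datum coincide.
\end{prop}

\begin{proof}
Let $\mathcal B$ be the set of $s\in[0,T)$ such that $u$ is not regular on any interval $[s,s+\delta]$. By Lemma \ref{lem:osc}, weak continuity and connectedness, both assertions follow once $\mathcal B=\emptyset$.

We first claim that $(t_1,t_2)\cap\mathcal B=\emptyset$ implies $t_1\notin\mathcal B$. Starting from any $s\in(t_1,t_2)$, the function $u$ is a succession of maximal mild solutions. At each junction the energy drops by at least $l$, by Lemmas \ref{lem:osc} and \ref{lem:end}. Since $E(u)$ is bounded, the number of junctions is bounded independently of $s$. Hence $u$ is regular on some $(t_1,t_1+\delta)$, and the claim follows from the assumption.

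Suppose that $\mathcal B\ne\emptyset$. The function $\|u(\cdot)\|$ is lower semicontinuous on $\overline{\mathcal B}$, so its restriction has a point of continuity $s_0$, by Baire's theorem. By weak continuity, $u|_{\overline{\mathcal B}}$ is norm-continuous at $s_0$. Thus there is $\delta>0$ such that, for $t_1\in\overline{\mathcal B}$ with $|t_1-s_0|<\delta$, the solution $S(t)u(t_1)$ exists for $t\le2\delta$ and stays within $L^q$-distance $\ep_0$ of $u(s_0)$.

Take $s\in\mathcal B$ with $|s-s_0|<\delta$, and let $s<t<\min\{s_0+\delta,T\}$. Put $t_1:=\max(\overline{\mathcal B}\cap[s,t])$. If $t_1<t$, the claim shows that $[t_1,t]$ does not meet $\mathcal B$. In any case, $u(t)=S(t-t_1)u(t_1)$, and so $\|u(t)-u(s_0)\|_q\le\ep_0$. Lemma \ref{lem:osc} now gives $s\notin\mathcal B$, a contradiction.
\end{proof}

The uniqueness statement of Theorem \ref{thm:jump} follows, since \eqref{jump} forces $\mu=0$ at every left endpoint in Lemma \ref{lem:end}. Its sharpness follows from \eqref{birth}, where the jump at $t_0$ equals $l$ by the Brezis-Lieb lemma.

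\section{Proof of Theorem \ref{thm:main}}

\subsection{Proof of the uniqueness part (i)}
By Proposition \ref{prop:baire}, it suffices to prove the following.

\begin{prop}\label{prop:nobirth}
Let $d\ge6$. A weak solution on $[0,T]$ which is regular on $(0,T)$ is norm-continuous at $t=0$.
\end{prop}

We use the next lemma, whose proof is postponed to the end of this subsection.

\begin{lem}\label{lem:eps}
Let $u_n$ be regular solutions on $(-1,0]$, bounded in $L^\infty(-1,0;\dot H^1)$, with $\partial_tu_n\to0$ in $L^2((-1,0)\times\R^d)$. Assume that, for some $s_n\in[-\frac12,0]$,
\[
u_n(s_n)\rightharpoonup0,\qquad\limsup_{n\to\infty}\int\phi\,e(u_n(s_n))\le0\quad\text{for }0\le\phi\in C_c^\infty(\R^d\setminus\{0\}).
\]
Then $u_n(0)\to0$ locally uniformly in $\R^d\setminus\{0\}$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:nobirth}]
Suppose that the measure $\mu$ of Lemma \ref{lem:end} at $s=0$ is nonzero. After a translation if $\gamma=0$, it has an atom at the origin.

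\smallskip\noindent{\bf Step 1: the concentration scale.}
Let $t_n\to0$ and put
\begin{equation}\label{resc}
u_n(t,x):=t_n^{\nu/2}u(t_nt,\sqrt{t_n}\,x),\qquad0<t\le1 .
\end{equation}
By \eqref{transport} and \eqref{L2}, the functions $u_n(1+\cdot)$ satisfy the assumptions of Lemma \ref{lem:eps} with $s_n=0$. Hence $t^{\nu/2}u(t,\sqrt t\,\cdot)\to0$ locally uniformly in $\R^d\setminus\{0\}$ as $t\to0$. Let $\ep_*$ be half the value of $W$ on the unit sphere, and define
\[
R(t):=\max\big(\{0\}\cup\{|x|;\ |x|\le\sqrt t,\ |x|^\nu|u(t,x)|\ge\ep_*\}\big).
\]
Then $R(t)=o(\sqrt t)$. There is also a positive nondecreasing function $\kappa$, with $\kappa(t)\to0$ as $t\to0$, such that $|u(t,x)|\le\kappa(t)t^{-\nu/2}$ for $|x|=\sqrt t$.

\smallskip\noindent{\bf Step 2: a barrier.}
Let $t$ be small, $\la>0$ and $\la\ge\sup_{s\le t}R(s)$. We claim that, at time $t$,
\begin{equation}\label{neck}
|u|+|x||\nabla u|+|x|^2|\partial_tu|\le C\big(\la^\nu|x|^{-2\nu}+\kappa(t)t^{-\nu/2}\big)\quad\text{for }2\la\le|x|\le\tfrac14\sqrt t .
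\end{equation}
On the compact set $\Omega:=\{(s,x);\ s\le t,\ \la\le|x|\le\sqrt s\}$, consider
\[
\Phi(s,x):=\kappa(t)s^{-\nu/2}(3-|y|^2-|y|^{2-\gamma}),\qquad y=x/\sqrt s .
\]
Since $3\nu/2\le2d$ and $\kappa(t)$ is small,
\[
(\partial_s-\Delta)\Phi\ge(2-\gamma)(d-\gamma)\kappa(t)s^{-1-\nu/2}|y|^{-\gamma}\ge\tfrac12f(2\Phi).
\]
By convexity, $\frac12W_\la+\Phi$ is a supersolution. It dominates $|u|$ on $|x|=\la$ and on $|x|=\sqrt s$, which form the parabolic boundary of $\Omega$. By Kato's inequality, $|u|$ is a subsolution, so $|u|\le\frac12W_\la+\Phi$ in $\Omega$. In particular, $|x|^{-\gamma}|u|^{p-1}\le C|x|^{-2}$ there. Interior estimates in cylinders of radius $|x|/2$ give \eqref{neck}.

If $R(t)=0$ for all small $t$, we may let $\la\to0$ in \eqref{neck}. Then $\int_{B_{\sqrt t/4}}|\nabla u(t)|^2\to0$, which contradicts \eqref{transport} and $\mu(\{0\})>0$. Hence we can choose $t_n\to0$ such that
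\[
R_n:=R(t_n)/\sqrt{t_n}>0,\qquad R(t)\le2R_n\sqrt t\quad\text{for }t\le t_n .
\]
Note that $R_n\to0$ and $\kappa_n:=\kappa(t_n)\to0$. For this sequence, the functions \eqref{resc} satisfy
\begin{equation}\label{neckn}
|u_n|+|x||\nabla u_n|+|x|^2|\partial_tu_n|\le C\big((R_n\sqrt t)^\nu|x|^{-2\nu}+\kappa_nt^{-\nu/2}\big)
\end{equation}
for $0<t\le1$ and $4R_n\sqrt t\le|x|\le\sqrt t/4$.

\smallskip\noindent{\bf Step 3: an upper bound for the moment.}
Fix $\Gamma>1$ and $\theta\in(0,\frac12)$. The constants $C$ below do not depend on them. Put $\rho:=\Gamma\sqrt{R_n}$, $\chi_n:=\chi(\cdot/\rho)$, $A_n:=B_{2\rho}\setminus B_\rho$, and
\[
I_n(t):=\int\chi_n^2\big(|x|^2e(u_n)-\nu|u_n|^2\big).
\]
By \eqref{locen},
\[
I_n'=-\int\chi_n^2|x|^2|\partial_tu_n|^2-2\langle\chi_n|x|^2\partial_tu_n,\nabla\chi_n\cdot\nabla u_n\rangle-2\langle\partial_tu_n,\chi_n^2\Lambda u_n\rangle .
\]
The sum of the first two terms is at most $C\int_{A_n}|\nabla u_n|^2$. Since $u_n(t)\in H^2_{\rm loc}$, the last term is evaluated by the Pohozaev identity
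\[
\langle\Delta u+f(u),\phi\Lambda u\rangle=\int(x\cdot\nabla\phi)e(u)-\langle\nabla\phi\cdot\nabla u,\Lambda u\rangle .
\]
Thus only integrals over $A_n$ remain. For $\theta\le t\le1$ and large $n$, \eqref{neckn} gives
\[
I_n'(t)\le C\rho^{2\nu}\big(R_n^\nu\rho^{-2\nu}+\kappa_n\theta^{-\nu/2}\big)^2\le CR_n^\nu\big(\Gamma^{-2\nu}+o(1)\big).
\]
At $t=\theta$ we use the $\dot H^1$ bound for $|x|\le4R_n\sqrt\theta$ and \eqref{neckn} elsewhere. Since $4\nu>d$ and $\rho^d=o(R_n^2)$,
\[
I_n(\theta)\le\int_{B_{2\rho}}|x|^2|\nabla u_n(\theta)|^2\le\big(C\theta+o(1)\big)R_n^2 .
\]
As $d\ge6$ means $\nu\ge2$, we conclude that
\begin{equation}\label{upper}
\limsup_{n\to\infty}\ \sup_{\theta\le t\le1}R_n^{-2}I_n(t)\le C(\theta+\Gamma^{-2\nu}).
\end{equation}

\smallskip\noindent{\bf Step 4: a lower bound.}
Choose $\tau_n\in[1-R_n^2/2,1]$ with $R_n^2\|\partial_tu_n(\tau_n)\|_2^2\le2D(t_n)$. Then
\[
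c_*:=\liminf_{n\to\infty}R_n^{-2}\int_{|x|\le\sqrt{R_n}}|x|^2|\nabla u_n(\tau_n)|^2>0 .
\]
Indeed, otherwise Lemma \ref{lem:eps} would apply to a subsequence of $R_n^\nu u_n(1+R_n^2s,R_ny)$. But at $s=0$ these functions have modulus at least $\ep_*$ somewhere on $|y|=1$. Note that $c_*$ does not depend on $\Gamma$ or $\theta$.

Testing the equation with $\chi_n^2|x|^2u_n$ and using $d/(p+1)\ge\nu$, we obtain
\[
I_n\ge c_1\int\chi_n^2|x|^2|\nabla u_n|^2-\int_{B_{2\rho}}|x|^2|u_n||\partial_tu_n|-C\int_{A_n}|u_n|^2 .
\]
Take $t=\tau_n$. The last integral is $o(R_n^2)$ by \eqref{neckn}. We split the middle one at $|x|=KR_n$, where $K\ge4$. By H\"older's inequality the inner part is at most $CK^3R_n^2D(t_n)^{1/2}$. By \eqref{neckn} the outer part is at most $(CK^{4-d}+o(1))R_n^2$. Since $K$ is arbitrary, $\liminf_nR_n^{-2}I_n(\tau_n)\ge c_1c_*$. This contradicts \eqref{upper} when $\theta$ is small and $\Gamma$ is large.
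\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:eps}]
By \eqref{locen} and the assumption on $\partial_tu_n$, the hypotheses on $u_n(s_n)$ hold for every sequence $s_n\in[-\frac12,0]$. By interior estimates, it suffices to show that $u_n$ is uniformly bounded near $(0,\bar x)$ for each $\bar x\ne0$.

Suppose not. In a small backward cylinder at $(0,\bar x)$, maximize $\operatorname{dist}^\nu|u_n|$, where $\operatorname{dist}$ is the parabolic distance to the parabolic boundary. Let $(t_n,x_n)$ be a maximum point and $\rho_n:=|u_n(t_n,x_n)|^{-1/\nu}$. Along a subsequence, $\rho_n\to0$, and the functions $\rho_n^\nu u_n(t_n+\rho_n^2s,x_n+\rho_ny)$ are bounded by $2^\nu$ on cylinders exhausting $(-\infty,0]\times\R^d$. They converge locally uniformly, with their gradients, to a time-independent $Q\in\dot H^1$ with $|Q(0)|=1$.

If $\gamma>0$, the rescaled weight $|y+x_n/\rho_n|^{-\gamma}$ tends to $0$. Then $Q$ is harmonic, which is impossible. If $\gamma=0$, then $Q$ is stationary, so $E(Q)\ge l$ by \eqref{HS}. With $T_n:=t_n+K\rho_n^2$, the Giga-Kohn energy \cite{GK}
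\[
\int\Big(e(u_n(t))+\frac{\nu|u_n(t)|^2}{4(T_n-t)}\Big)\exp\Big(-\frac{|x-x_n|^2}{4(T_n-t)}\Big)dx
\]
is nonincreasing in $t$. At $t=t_n$ its limit is at least $l/2$ if $K$ is large. At $t=T_n-\tau$, with $\tau>0$ small and fixed, its upper limit is at most $Ce^{-c/\tau}$; here we use the hypotheses near $\bar x$ and the $\dot H^1$ bound elsewhere. This is a contradiction for small $\tau$.
\end{proof}

\subsection{Dynamics near concentrated ground states}\label{sub:dyn}
From now on $d\le5$. Let $U$ be a solution which is regular on a neighborhood of $[0,\bar\tau]$. Then $u=U+v$ is a solution if and only if
\[
\partial_tv=h:=\Delta v+f(U+v)-f(U).
\]
We treat two situations together. The second is needed in Section \ref{sec:zero}.
\begin{itemize}
\item[(A)] $N=1$, $V_\sigma:=W_\sigma$, $\xi_0=0$ and $m:=\la^\nu$.
\item[(B)] $N=2$, $\gamma=0$, $U$ and $v$ are real and even, $\vartheta=0$, $V_\sigma:=W_\sigma+W_\sigma(-\,\cdot)$, $|\xi_0|=1$, and $m:=\la^\nu(b+\la^\nu)$ with a parameter $b\in(0,1)$.
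\end{itemize}
Constants do not depend on $b$. We say that $v$ is \emph{in the tube} if
\[
v=V_\sigma+\psi_\sigma,\qquad\psi\text{ is admissible},\qquad\la+|\xi-\xi_0|+\|\psi\|\le\delta ,
\]
where $\delta$ is small. By the implicit function theorem, this decomposition can be continued along a mild solution until it reaches the boundary of the tube. In the frame of $\sigma$, the function $\partial_tv$ has $L^2$ norm $\|h\|_2/\la$. Differentiating $\langle\psi,Z_j\rangle$ for $0\le j\le k$ therefore gives
\begin{equation}\label{mod}
|\la'|+|\xi'|+\la|\vartheta'|+\la|a'|\le C\|h\|_2 .
\end{equation}
In case (B), the second bubble perturbs this linear system only by $O(\la^{2\nu})$.

Put $\omega:=\la^{1/2}$, $\la|\log\la|^{1/2}$, $\la$ for $d=3,4,5$, respectively. Then
\[
\|W_\sigma\|_{L^2(B_r)}\le C_r\omega,\qquad\la\le\omega\le C\la^{2\nu/3}.
\]
In each situation we shall define a continuous bounded functional $G=G(t,v)$ on the tube. For any prescribed $\theta>0$, we shall arrange that
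\begin{gather}
\Big|G+\tfrac12\|\psi\|^2-\tfrac N2\langle f'(W)\psi,\psi\rangle\Big|\le Cm+\theta\|\psi\|^2,\label{H1}\\
\|\psi\|_*^2\le\theta(m+\|\psi\|^2)+C_\theta\la^2\|h\|_2^2,\label{H2}\\
m\le C\|\psi\|_*^2+\theta\|\psi\|^2+C_\theta\,\omega\|h\|_2,\label{H3}
\end{gather}
with $C$ independent of $\theta$. These estimates imply the gradient inequality.

\begin{lem}\label{lem:static}
Assume \eqref{H1}--\eqref{H3} with a small fixed $\theta$. If $v$ is in the tube and $G\ge0$, then
\begin{gather}
G+\|\psi\|^2+a^2\le C_1\big(m+\min\{a^2,\la^2\|h\|_2^2\}\big),\label{S1}\\
m+G+\|\psi\|^2\le C\min\big\{\omega\|h\|_2,\ \omega^2m^{-1}\|h\|_2^2\big\}.\label{S2}
\end{gather}
\end{lem}

\begin{proof}
We have $\|\psi\|^2-N\langle f'(W)\psi,\psi\rangle\ge c\|\psi\|^2-Ca^2$. In case (A) this is Lemma \ref{lem:lin} (i). In case (B) it follows from that lemma by contradiction: if $\|\psi_n\|=1$, $\la_n\to0$ and $\psi_n\rightharpoonup\psi_\infty$, then evenness gives $2\|\psi_\infty\|^2\le1$. Thus \eqref{H1} implies \eqref{S1} with $a^2$ on the right.

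Next, \eqref{H1} gives $G+\|\psi\|^2\le C(m+\|\psi\|_*^2)$. By \eqref{H2}, it follows that $G+\|\psi\|^2\le Cm+C_\theta\la^2\|h\|_2^2$, which completes \eqref{S1}. Inserting this bound in \eqref{H2} and \eqref{H3}, we get
\[
m\le C\theta m+C_\theta\big(\la^2\|h\|_2^2+\omega\|h\|_2\big).
\]
Since $m\le1$ and $\la\le\omega$, this yields $m\le C\omega\|h\|_2$. Now \eqref{S2} follows from \eqref{S1} and the boundedness of its left-hand side.
\end{proof}

We shall also verify that
\begin{gather}
G'\ge\tfrac12\|h\|_2^2\quad\text{along mild solutions in the tube with }G\ge0,\label{H4}\\
G\big(0,(1+\alpha)V_{\sigma_0}\big)>c_2\alpha^2\quad\text{for }\sigma_0=(\la_0,\xi_0,0),\label{H5}
\end{gather}
the latter for all small $|\alpha|$, once $\la_0$ is small enough.

Fix a small $\eta>0$ and put $\alpha_0:=(\eta/c_2)^{1/2}$. For $|\alpha|\le\alpha_0$, consider the mild solution $u=U+v$ with $v(0)=(1+\alpha)V_{\sigma_0}$. As $\la_0\to0$, its initial parameters satisfy $\la(0)=\la_0(1+o(1))$, $\xi(0)=\xi_0+o(\la_0)$ and $a(0)=\alpha(1+o(1))$. Let $t_\alpha$ be the first time in $[0,\bar\tau]$ at which $G\ge\eta$, and put $t_\alpha=\bar\tau$ if there is none. Note that $t_{\pm\alpha_0}=0$.

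\begin{lem}\label{lem:dyn}
Assume \eqref{H1}--\eqref{H3}, \eqref{H4} and \eqref{H5}. If $\eta$ and $\la_0$ are small, then the solution exists and stays in the interior of the tube on $[0,t_\alpha]$. For $0\le s\le t\le t_\alpha$,
\begin{gather}
\la(t)+|\xi(t)-\xi_0|+\int_0^t\|h\|_2\le2\la_0+C\min\{\eta^{1/3},\sqrt{\eta t}\},\label{D1}\\
\|\psi(t)\|^2\le C\big(G(t)+\sup_{[0,t]}m\big),\qquad m(t)\ge c\min\{m(s),G(s)\}.\label{D2}
\end{gather}
The set $\{\alpha;\ t_\alpha<\bar\tau\}$ is open, and $t_\alpha$, $\la(t_\alpha)$, $a(t_\alpha)$ are continuous on it. For such $\alpha$, $a(t_\alpha)\neq0$ whenever $C_1m(t_\alpha)<\eta$.
\end{lem}

\begin{proof}
We argue on an interval where the solution is in the tube and $G\le\eta$. There $G>0$ by \eqref{H4} and \eqref{H5}. Since $\omega\le Cm^{1/3}$, \eqref{S2} gives $G^{2/3}\le C\|h\|_2$. Hence $G$ is strictly increasing, $\|h\|_2\le C(G^{1/3})'$, and $\int\|h\|_2^2\le2\eta$. With \eqref{mod}, this proves \eqref{D1}.

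When $a^2\ge2C_1m$, \eqref{S1} gives $|a|\le C\la\|h\|_2$, so that $|(a^2)'|\le CG'$ by \eqref{mod}. Since $a(0)^2\le CG(0)$, we get $a(t)^2\le C(G(t)+\sup_{[0,t]}m)$. The first bound in \eqref{D2} now follows from \eqref{S1}.

When $G\ge2C_1m$, we have $\sqrt G\le C\la\|h\|_2$, so that $|\la'/\la|\le C(\sqrt G)'$. On any interval of such times, $\la$ changes by a factor of at most $2$. This proves the second bound in \eqref{D2}.

These bounds keep $v$ in the interior of the tube and keep $\la$ away from $0$. By Proposition \ref{prop:lwp}, the solution cannot blow up. Continuity in $\alpha$ follows from continuous dependence and the strict monotonicity of $G$. The last assertion follows from \eqref{S1}.
\end{proof}

\subsection{Proof of the non-uniqueness part (ii)}
We may assume that $x_0=0$ and $U(T,0)>0$. For $t$ near $T$, the functions $U$ and $\partial_tU$ are bounded, and $\re U\ge U(T,0)/2$ on a small ball $B_{2\ep}$. We move the origin of time to $t_0$. All constants will be uniform for $t_0$ near $T$. We use case (A). In this subsection, $o(1)$ denotes a quantity that is arbitrarily small if first $\ep$ and then $\delta$ is chosen small.

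\smallskip\noindent{\bf Step 1: the functional.}
For $z,w\in\mathbb C$, put $g(z):=|z|^{p-1}z$, $\Theta(w):=|w|^2(1+|w|)^{p-2}$, and
\begin{gather*}
K(z,w):=\frac{|z+w|^{p+1}-|z|^{p+1}-|w|^{p+1}}{p+1}-\re\big(\overline{g(z)}w\big),\\
k(z,w):=\nabla_wK=g(z+w)-g(z)-g(w).
\end{gather*}
For $z$ in a compact subset of $\mathbb C\setminus\{0\}$,
\begin{equation}\label{K1}
|K|+|\nabla_zK|+|w||k|\le C\Theta(w),\qquad|\nabla_wk|\le C(1+|w|)^{p-2}.
\end{equation}
For $z$ in a bounded set,
\begin{equation}\label{K2}
\begin{gathered}
|K|+|w||k|\le C|w|^2(|z|+|w|)^{p-1},\\
|K|+|\nabla_zK|\le C|w|^{p+1}\quad\text{if }|w|\ge1 .
\end{gathered}
\end{equation}
Let $\beta(x,w):=1-(1-\chi(x/\ep))\chi(w)$. Thus $\beta=1$ if $|x|\le\ep$ or $|w|\ge2$, and $\beta=0$ if $|x|\ge2\ep$ and $|w|\le1$. Define
\[
P(t,v):=\int|x|^{-\gamma}\beta(x,v)K(U(t),v),\qquad G:=l-E(v)+P(t,v).
\]
In the tube we have
\begin{equation}\label{Theta}
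\int_{B_{2\ep}}|x|^{-\gamma}\Theta(W_\sigma)\le C\la^\nu,\qquad\int_{B_{2\ep}}|x|^{-\gamma}\Theta(\psi_\sigma)=o(\|\psi\|^2).
\end{equation}
For $p\le2$, this follows from $\Theta(w)\le\min\{|w|^2,|w|^p\}$, the identity $\int|f(W_\sigma)|=\la^\nu\int f(W)$, and Hardy's inequality. For $p>2$, use $\Theta(w)\le C(|w|^2+|w|^p)$, H\"older's inequality, and
\begin{equation}\label{W2}
\int_{B_1}|x|^{-\gamma}|W_\sigma|^2\le C(\la^{2\nu}+\la^{2-\gamma})|\log\la|=o(\la^\nu).
\end{equation}
From \eqref{K1}--\eqref{Theta} and \eqref{HS} we obtain
\begin{equation}\label{P}
|P|+|\partial_tP|\le C\la^\nu+o(\|\psi\|^2),
\end{equation}
where $\partial_t$ acts on $U$ only. Taylor's formula for $E$ at $W$ now gives \eqref{H1}. As $\la_0\to0$, dominated convergence, with \eqref{W2} if $p>2$, shows that
\[
\la_0^{-\nu}P\big(0,(1+\alpha)W_{\la_0}\big)\to(1+\alpha)^p\re U(0,0)\int f(W)>0
\]
uniformly for small $\alpha$. Since $E((1+\alpha)W)\le l-c\alpha^2$, \eqref{H5} follows.

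\smallskip\noindent{\bf Step 2: the gradient inequality.}
Write
\begin{equation}\label{hdec}
h=\la^{-2}\big(L\psi+\mathcal N(\psi)\big)_\sigma+|x|^{-\gamma}k(U,v),
\end{equation}
where $\mathcal N(\psi):=f(W+\psi)-f(W)-f'(W)\psi$ is $o(\|\psi\|)$ in $\dot H^{-1}$. Multiply \eqref{hdec} by $\la^2$ and pass to the frame of $\sigma$. The last term is then bounded by $C\la^\nu|x|^{-\gamma}(1+|W+\psi|)^{p-1}$. Therefore
\[
\|L\psi\|_{H^{-1}(B_R)}\le\la\|h\|_2+o(\|\psi\|)+C_R\la^\nu .
\]
As $\la^{2\nu}=o(m)$, Lemma \ref{lem:lin} (ii) gives \eqref{H2}.

To prove \eqref{H3}, test \eqref{hdec} with $\zeta:=\chi(\cdot/\ep)Z_\sigma$, where $Z\in\{\Lambda W,iW\}$. Note that $|\zeta|\le C|W_\sigma|$, so $|\langle h,\zeta\rangle|\le C\omega\|h\|_2$. Since $LZ=0$, the linear term contributes at most $C_\ep\la^\nu\|\psi\|=o(m+\|\psi\|^2)$. The bound
\[
W|\mathcal N(\psi)|\le C|x|^{-\gamma}\big(W^{p-1}|\psi|^2+\mathbf 1_{p>2}W|\psi|^p\big)
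\]
shows that the nonlinear term contributes at most $C\|\psi\|_*^2+o(\|\psi\|^2)$. By \eqref{K1}, for every $\theta'>0$,
\begin{align*}
|W_\sigma||k(U,v)-k(U,W_\sigma)|&\le C|W_\sigma||\psi_\sigma|(1+|W_\sigma|+|\psi_\sigma|)^{p-2}\\
&\le\theta'\Theta(W_\sigma)+C_{\theta'}\Theta(\psi_\sigma).
\end{align*}
Hence, by \eqref{Theta}, replacing $k(U,v)$ by $k(U,W_\sigma)$ costs $o(m+\|\psi\|^2)$. Finally, with $z:=e^{-i\vartheta}U(t,\xi)$, dominated convergence as in Step 1 gives
\[
\langle|x|^{-\gamma}k(U,W_\sigma),\zeta\rangle=\la^\nu\big(\langle f'(W)z,Z\rangle+o(1)\big).
\]
Here $\langle f'(W)z,\Lambda W\rangle=-\nu\re z\int f(W)$ and $\langle f'(W)z,iW\rangle=\im z\int f(W)$. Since $|z|\ge c$, one of these two numbers has modulus at least $c$. This proves \eqref{H3}.

Because $\omega^2/m\le C\la^{\nu/3}$, Lemma \ref{lem:static} now shows that, when $G\ge0$,
\begin{equation}\label{loj}
m+\|\psi\|^2\le C\la^{\nu/3}\|h\|_2^2,\qquad G\le C\|h\|_2^3 .
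\end{equation}
Along a mild solution, \eqref{ut} justifies the formula
\[
G'=\|h\|_2^2+\partial_tP-\big\langle|x|^{-\gamma}\nabla_w\big((1-\beta)K\big),h\big\rangle .
\]
The first factor in the last term is supported in $\{|x|\ge\ep,\ |v|\le2\}$. By \eqref{K2}, it is bounded by $C|x|^{-\gamma}(|U|+|v|)^{p-1}|v|$. On that set, $|U|+|v|$ is bounded in $L^{2q}$, so $|x|^{-\gamma}(|U|+|v|)^{p-1}$ is bounded in $L^d$. Hence this factor has $L^2$ norm at most $C_\ep(\la^\nu+\|\psi\|)$. Together with \eqref{P} and \eqref{loj}, this proves \eqref{H4} for small $\delta$.

\smallskip\noindent{\bf Step 3: choice of $\alpha$.}
Apply Lemma \ref{lem:dyn} with $\bar\tau=2\tau$. By \eqref{D1}, $m$ is much smaller than $\eta$ on $[0,t_\alpha]$ if $\tau$ and $\la_0$ are small. Hence the sign of $a(t_\alpha)$ is locally constant on $\{\alpha;\ t_\alpha<2\tau\}$. The signs at $\pm\alpha_0$ are opposite. Let $\alpha$ be the left endpoint of the component of $\{\alpha;\ t_\alpha<\tau\}$ that contains $\alpha_0$. By continuous dependence, $t_\alpha=\tau$ and $a(\tau)>0$. Moreover, \eqref{P} and \eqref{D2} give
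\begin{equation}\label{below}
E(v(\tau))=l-\eta+P\le l-\eta/2 .
\end{equation}

We estimate this solution uniformly in $\la_0$. By \eqref{H4} and \eqref{loj}, $G'\ge cG^{2/3}$, so $G(t)\ge ct^3$. For some $s\in[t/2,t]$ we have $\|h(s)\|_2^2\le4\eta/t$. Then \eqref{S1} gives $ct^3\le\la(s)^\nu+\la(s)^2/t$. As $3/\nu\ge2$, it follows that $\la(s)\ge ct^{3/\nu}$. By \eqref{D2}, also $\la(t)\ge ct^{3/\nu}$.

For $t\ge\la_0^2/\eta$, \eqref{D1} gives $\la+|\xi|\le C\sqrt{\eta t}$. If $\eta$ is small, \eqref{S1} and \eqref{H4} then give $G\le Ct^{\nu/2}+tG'$. Integrating $(G/t)'\ge-Ct^{\nu/2-2}$ over $[t,\tau]$, we obtain $G(t)\le C_\tau t^{\nu/2}$. By \eqref{D2}, $\|\psi(t)\|\le C_\tau t^{\nu/4}$.

\smallskip\noindent{\bf Step 4: the limit.}
Let $\la_0\to0$. Along a subsequence, $U+v$ converges to a weak solution $u$ on $[0,\tau]$. Since $(1+\alpha)W_{\la_0}\rightharpoonup0$, we have $u(0)=U(0)$. The bounds of Step 3 pass to the limit and give \eqref{birth}. On a compact subinterval of $(0,\tau]$, the function $u$ stays within distance $\delta$ of a compact subset of $\dot H^1$, so it is regular by Lemma \ref{lem:osc}. Extending $u$ by $U$ before time $t_0$ completes the proof of Theorem \ref{thm:main}.\qed

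\begin{proof}[Proof of Corollary \ref{cor}]
By comparison, the approximating functions $v_n$ above are nonnegative. Hence their weak limit $w:=u(\tau)-U(\tau)$ satisfies $0\le w\le u(\tau)$. By \eqref{D1}, $v_n(\tau)-v_n(0)$ is bounded in $L^2$, so $w\in H^1$. The function $v_n(\tau)-w$ is small in $\dot H^1$ and thus has nonnegative energy. By \eqref{below} and the Brezis-Lieb lemma, $E(w)<l$. The coefficient $a$ of $w$ is nonnegative, so $J(w)<0$ by Lemma \ref{lem:lin} (iii). A datum in $H^1$ with $E<l$ and $J<0$ blows up in finite time \cite[Theorems 1.1 (ii) and 4.2 (ii)]{CIT}. By comparison, so does $u(\tau)$.
\end{proof}

\section{The zero initial datum}\label{sec:zero}

In this section $\gamma=0$ and $d\in\{3,4\}$, so that $f(u)=u^5$ or $f(u)=u^3$ for real $u$. Fix $\ep_1>0$ such that data with $\|\phi\|\le2\ep_1$ are covered by the small-data theory and satisfy $J(\phi)\ge\frac12\|\phi\|^2$. Put
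\[
\mathcal A:=\{\phi\in H^1;\ \phi\text{ is even},\ \phi\ge c_0\mathbf 1_{B_1},\ \|\phi\|\le\ep_1,\ \|\phi\|_2\le A\}.
\]
The following proposition is one step of the cascade.

\begin{prop}\label{prop:amp}
There are $c_0,A,M,T_1>0$ such that $\mathcal A\ne\emptyset$ and the following holds. For every $\phi\in\mathcal A$ there is a nonnegative weak solution $u$ on some $[0,T]$, $T\le T_1$, with
\[
u(0)=\phi_{1/2}=2^\nu\phi(2\,\cdot),\qquad u(T)\in\mathcal A,\qquad\sup_t\|u(t)\|\le M .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Fix $\phi\in\mathcal A$. By scaling, Proposition \ref{prop:amp} joins an element of $\mathcal A$ at scale $2^{-j-1}$ to one at scale $2^{-j}$ in time at most $4^{-j}T_1$. Concatenating $n$ such solutions, we obtain nonnegative weak solutions $u_n$ with $u_n(0)=\phi_{2^{-n}}$ and $u_n(T_n')\in\mathcal A$, where $T_n'\le\frac43T_1$. We continue them globally as small mild solutions.

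This sequence is bounded in $L^\infty(0,\infty;\dot H^1)$, and $u_n(0)\rightharpoonup0$. Since $\mathcal A$ is weakly closed, a subsequential limit $u\ge0$ has $u(0)=0$ and $u(T)\in\mathcal A$ for some $T$. Duhamel's formula gives $u(t)\ge e^{(t-s)\Delta}u(s)$. Hence, after moving the origin of time to the last zero of $u$, we have $u(t)>0$ for all $t>0$. Time delays of $u$ give a continuum of solutions with zero datum. Nonzero data are covered by Theorem \ref{thm:main} (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:amp}]
We use case (B) of Subsection \ref{sub:dyn}. Consider a positive even solution $U$ and a number $b\in(0,\ep]$ such that, for $0\le t\le\bar\tau:=|\log b|^3$,
\begin{equation}\label{bg}
\begin{gathered}
\|U\|+\|U\|_\infty+\|\nabla U\|_\infty\le\ep,\qquad b\le U\le2b\ \text{ on }B_2,\\
\|\partial_tU\|_q+b^{-1}\|\partial_tU\|_{L^\infty(B_2)}\le\ep/|\log b| .
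\end{gathered}
\end{equation}
We shall obtain such a background in Step 4. In Step 1, $o(1)$ denotes a quantity that tends to $0$ as $(\ep,\delta)\to0$, uniformly in $b$.

\smallskip\noindent{\bf Step 1: the gradient inequality for a pair.}
Define
\[
G:=2l-\frac12\|v\|^2+\int\Big(\frac{(U+v)^{q}-U^q}{q}-U^pv\Big).
\]
Put $W_1:=W_\sigma$, $W_2:=W_\sigma(-\,\cdot)$ and $H:=U+W_2$. We use
\[
W_1\le C\la^\nu(\la+|x-\xi|)^{-2\nu},\qquad\|W_1^{p-1}\|_{q'}=C\la^\nu,\qquad q':=\tfrac{2d}{d+2},
\]
and split $\R^d$ into the balls of radius $\frac12$ about $\pm\xi$ and their complement. Then \eqref{bg} gives
\begin{equation}\label{int}
\begin{gathered}
\|W_1^{p-1}H+W_1H^{p-1}\|_{q'}=o(\la^\nu),\qquad\int W_1^2H^{p-1}=o(m),\\
\int W_1^p|H-H(\xi)|=o(m),\qquad cm\le\la^\nu H(\xi)\le Cm .
\end{gathered}
\end{equation}
The third estimate uses $\nu\le1$. In particular, $\int W_1^pH\le Cm$, and by H\"older's inequality $\int W_1^jH^{q-j}=o(m)$ for $2\le j\le p-1$. The same holds with the two bubbles exchanged.

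Let $\mathcal R:=f(U+W_1+W_2)-f(U)-f(W_1)-f(W_2)$, and let $\zeta:=\chi(\cdot/r)(\Lambda W)_\sigma$ with $r\ge2$. Expanding the polynomials and using \eqref{int}, we get
\[
|G(t,V_\sigma)|\le Cm,\qquad\|\mathcal R\|_{\dot H^{-1}}=o(\sqrt m),
\]
and
\[
\langle\mathcal R,\zeta\rangle=p\int W_1^{p-1}H\zeta+o(m)=-\nu\la^\nu H(\xi)\int W^p+o(m)\le-cm .
\]
The derivative of $G$ at $V_\sigma$ is $\mathcal R$, and $(U+V_\sigma)^{p-1}-W_1^{p-1}-W_2^{p-1}$ is $o(1)$ in $L^{d/2}$. Thus Taylor's formula gives \eqref{H1}. Next,
\begin{gather*}
h=\la^{-2}(L\psi)_\sigma+\mathcal R+\mathcal N,\\
|\mathcal N|\le C\big(W_1^{p-2}H+H^{p-1}+W_1^{p-2}|\psi_\sigma|+|\psi_\sigma|^{p-1}\big)|\psi_\sigma| .
\end{gather*}
Hence $\|L\psi\|_{H^{-1}(B_R)}\le\la\|h\|_2+o(\sqrt m+\|\psi\|)$ for fixed $R$, and \eqref{H2} follows from Lemma \ref{lem:lin} (ii). Testing with $\zeta$, and using $L\Lambda W=0$ and \eqref{int}, we obtain
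\[
cm\le C_r\omega\|h\|_2+\big(Cr^{-\nu}+o(1)\big)\la^\nu\|\psi\|+C\|\psi\|_*^2+C\|\psi\|^p .
\]
Since $\la^{2\nu}\le m$, this gives \eqref{H3} when $r$ is large.

We have $\omega^2/m\le\la^\nu|\log\la|/(b+\la^\nu)\le C|\log b|$. Also $\omega\le C(m/b)^{2/3}$. When $G\ge0$, \eqref{S2} therefore yields
\begin{equation}\label{loj2}
m+G+\|\psi\|^2\le C|\log b|\,\|h\|_2^2,\qquad b^2G\le C\|h\|_2^3 .
\end{equation}
Along a mild solution, \eqref{bg} gives
\[
\big|G'-\|h\|_2^2\big|\le C\int(U^{p-2}v^2+|v|^p)|\partial_tU|\le\frac{C\ep}{|\log b|}(m+\|\psi\|^2),
\]
so \eqref{H4} holds. Finally, $G\ge2l-E(v)+\int Uv^p$ for $v\ge0$. Hence
\[
G\big(0,(1+\alpha)V_{\sigma_0}\big)\ge c\alpha^2-C\la_0^{2\nu}+cb\la_0^\nu ,
\]
which proves \eqref{H5} for $\la_0$ small in terms of $b$.

We now fix $\delta$, small also in terms of $\ep_1$, and then $\eta$ as in Lemma \ref{lem:dyn}. These choices remain valid when $\ep$ is decreased. By \eqref{H4} and \eqref{loj2},
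\[
G'\ge c\max\{b^{4/3}G^{2/3},\ G/|\log b|\}.
\]
Hence $t_\alpha\le C|\log b|^2<\bar\tau$ for every $|\alpha|\le\alpha_0$.

\smallskip\noindent{\bf Step 2: dissipation of the pair.}
Put $M:=2\|W\|+1$. We claim that the following holds if $\la_1$ and $\ep$ are small enough. Let $v$ be in the tube, with $\la\le\la_1$, $G\ge\eta$ and $a<0$. Then the mild solution with datum $U+v$ exists on $[0,1]$, has norm at most $M$ there, and has norm at most $\ep_1$ at time $1$.

If not, there are counterexamples with $\la_n\to0$ and $\|U_n\|\to0$. We use the decoupling argument of \cite{BG}. We may assume that $\psi_n\rightharpoonup\psi_\infty$. Put $w:=W+\psi_\infty$ and $y_n:=-2\xi_n/\la_n$. In the frame of $\sigma_n$, the datum is
\[
w+w(y_n-\cdot)+r_n,
\]
where $r_n=r_n(y_n-\cdot)$, $r_n\rightharpoonup0$ and $\|r_n\|\le4\delta$. Since $E(r_n)\ge0$, the Brezis-Lieb lemma gives $2E(w)\le2l-\eta$. Since $a(\psi_\infty)\le0$, Lemma \ref{lem:lin} (iii) gives $J(w)>0$. By Lemma \ref{lem:diss}, there is $T_2$ with $\|S(T_2)w\|\le\delta$.

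Every weak limit of $S(t)r_n$ is a small weak solution with zero datum, so it vanishes by Lemma \ref{lem:osc}. Thus $S(t)r_n\to0$ locally uniformly for $t>0$. Let
\[
\tilde u_n(t):=S(t)w+(S(t)w)(y_n-\cdot)+S(t)r_n ,
\]
and let $e_n$ be the error in the equation for $\tilde u_n$. It is a sum of products of different summands. Fix $r>q$ close to $q$, and put $\kappa:=\frac d2(\frac1q-\frac1r)$. We have $t^\kappa\|S(t)w\|_r\to0$ as $t\to0$, and $S(t)w$ is continuous in $L^r$ for $t>0$. Together with the local convergence above, this gives
\[
\sup_{0<t\le T_2}t^{p\kappa}\|e_n(t)\|_{r/p}\to0 .
\]
The Kato norm of $\tilde u_n$ is small on some fixed interval $(0,t_1]$, and $\tilde u_n$ is uniformly bounded for $t\ge t_1$. The contraction estimate on $[0,t_1]$ and Gronwall's inequality on $[t_1,T_2]$ show that the true solution is $\tilde u_n+o(1)$ in $L^\infty(0,T_2;\dot H^1)$. Thus its norm is at most $M$, and is at most $11\delta$ at time $T_2$. In the original variables this time is $\la_n^2T_2<1$. The small-data theory gives a contradiction if $22\delta\le\ep_1$. This proves the claim.

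\smallskip\noindent{\bf Step 3: growth to a fixed size.}
Fix $\la_1$ and $\ep$ as in Step 2, with $2C_1\la_1^\nu<\eta$. For small $\la_0$, the continuous curve $\alpha\mapsto(\la(t_\alpha),a(t_\alpha))$ starts in $\{\la<\la_1,\ a<0\}$ and ends in $\{\la<\la_1,\ a>0\}$. By Lemma \ref{lem:dyn}, it avoids $\{\la\le\la_1,\ a=0\}$. Hence there is $\alpha$ with
\[
\la(t_\alpha)=\la_1,\qquad a(t_\alpha)<0 .
\]
Step 2 applies to the nonnegative solution $u=U+v$ at time $t_\alpha$. Since $u(t_\alpha)$ is close to $W_\sigma$ in $L^q(\xi+B_{\la_1})$,
\[
u(t_\alpha+1)\ge e^{\Delta}u(t_\alpha)\ge c_0\mathbf 1_{B_1},
\]
where $c_0>0$ \emph{does not depend on $b$ or $\la_0$}. By \eqref{D1} and the energy identity on $[t_\alpha,t_\alpha+1]$,
\[
\|u(t_\alpha+1)-v(0)\|_2\le\|U(t_\alpha)\|_2+C_2
\]
with a fixed constant $C_2$. Put $A:=2C_2$, and decrease $c_0$ so that $c_0\chi\in\mathcal A$.

Now let $\la_0\to0$, so that $v(0)\rightharpoonup0$. We conclude that, if $U$ satisfies \eqref{bg} and $\|U\|_2\le A/2$, then a nonnegative weak solution of norm at most $M$ joins $U(0)$ to an element of $\mathcal A$ in time at most $\bar\tau+1$.

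\smallskip\noindent{\bf Step 4: the background.}
Let $\phi\in\mathcal A$ and $U(t):=S(t)\phi_{1/2}$. Since $\frac d{dt}\|U\|_2^2=-2J(U)\le-\|U\|^2$, we have $\|U(t)\|_2\le A/2$. With the small-data bound, this also gives $\|U(t)\|\le CAt^{-1/2}$. For $t\ge1$, scaling, Proposition \ref{prop:lwp} and the proof of \eqref{ut} give
\[
\|U\|_\infty+\|\nabla U\|_\infty\le Ct^{-\nu/2},\qquad\|\partial_tU\|_q\le C/t .
\]
Comparison with the linear flow gives $U(t,0)\ge ct^{-d/2}$. All these constants are uniform in $\phi\in\mathcal A$.

Take $t_*$ large, and let $\mathcal S(r)$ be the supremum of $U$ over $[t_*-r^2,t_*+r^2]\times B_r$. For $r\le\sqrt{t_*}/2$ we have $ct_*^{-d/2}\le\mathcal S(r)\le1$. Hence there is $r\in[t_*^{1/4},\sqrt{t_*}/4]$ with $\mathcal S(2r)\le2^{3d}\mathcal S(r)$. In these cylinders, $U^{p-1}\le C/r^2$. Put $s:=t_*+2r^2$ and $b:=\frac23U(s,0)$. The parabolic Harnack inequality gives $\mathcal S(2r)\le Cb$, and interior estimates give
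\[
r|\nabla U|+r^2|\partial_tU|\le Cb\qquad\text{on }[s,s+r^2]\times B_r .
\]
Since $|\log b|\le C\log t_*$, the solution $U(s+\cdot)$ satisfies \eqref{bg} when $t_*$ is a sufficiently large constant. We follow $U$ up to time $s$ and then apply Step 3. The total time is at most $T_1:=2t_*$.
\end{proof}

\end{document}
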